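# Stability and duality for monomial characters of Kazhdan–Lusztig elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Haiman's conjecture on the values of monomial characters at Kazhdan–Lusztig basis elements. We do not settle the conjecture in general.

For permutations that are maximal in a double coset of a Young subgroup with $r$ blocks, we show that these values are unchanged, up to explicit quantum factorials, when we add or remove columns of height $r$ or take complements in a rectangle. For such permutations we deduce the full conjecture, including unimodality, whenever $r-1$ of the $r$ rows have lengths differing by at most one. We also show that, at $q=1$, the conjecture is equivalent to its restriction to nearly rectangular partitions.

## 1. Introduction

### 1.1. Background

Let $H_n$ denote the Hecke algebra of $S_n$ with parameter $q=v^2$, and let
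$$C_w=v^{-\ell(w)}\sum_x P_{x,w}(q)T_x$$
be its Kazhdan–Lusztig basis [KL79]. For $\lambda\vdash n$, the monomial character $\phi^\lambda$ is the virtual character corresponding to the monomial symmetric function $m_\lambda$.

**Conjecture 1.1** ([Hai93, Conjecture 2.1]). *The polynomial $v^{\ell(w)}\phi^\lambda(C_w)\in\mathbb Z[q]$ has nonnegative coefficients, which are symmetric and unimodal about $q^{\ell(w)/2}$.*

At $q=1$, this says that monomial immanants are nonnegative combinations of the Kazhdan–Lusztig immanants of [RS06].

When the Schubert variety of $w$ is smooth, nonnegativity follows from [CHSS16] and the elementary positivity of chromatic quasisymmetric functions [OAI26]. McNulty proved the conjecture for hooks [McN26a] and verified it for $n\le10$ [McN26b]. It remains open in general.

We aim to compare the values $\phi^\lambda(C_w)$ for different symmetric groups and to transport known cases to new ones.

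### 1.2. Main results

Take $\mu\in\mathbb N^r$ with $|\mu|=n$. We call $w\in S_n$ *$\mu$-parabolic* if it is the longest element of $S_\mu wS_\mu$. Every permutation is $(1^n)$-parabolic.

For $\mu$-parabolic $w$, the value $\phi^\lambda(C_w)$ vanishes unless $\lambda$ has at most $r$ parts (Lemma 2.1). So we write $\lambda=(\lambda_1,\dots,\lambda_r)$, allowing zero entries. Put $[\mu]!=\prod_i[\mu_i]!$.

**Theorem 1.2** (Stability and duality). *Let $w$ be $\mu$-parabolic and assume $\phi^\lambda(C_w)\neq0$. Take $\varepsilon\in\{\pm1\}$ and $c\in\mathbb Z$ such that $c+\varepsilon\lambda_i\ge0$ for all $i\le r$. Let $\widetilde\lambda$ be the decreasing rearrangement of $(c+\varepsilon\lambda_i)_i$, and put $\widetilde\mu=(c+\varepsilon\mu_i)_i$.*

*Then $\widetilde\mu\in\mathbb N^r$, and there is a $\widetilde\mu$-parabolic permutation $\widetilde w$ such that*
$$
\frac{\phi^{\widetilde\lambda}(C_{\widetilde w})}{[\widetilde\mu]!}
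=\frac{\phi^\lambda(C_w)}{[\mu]!}. \tag{1.1}
$$
*The same $\widetilde w$ works for all $\lambda$ satisfying these assumptions.*

Our main application is the following.

**Theorem 1.3.** *Assume $r\ge2$, and let $w$ be $\mu$-parabolic with $\mu\in\mathbb N^r$. Conjecture 1.1, including unimodality, holds for $(\lambda,w)$ in each of the following cases:*

1. *$\lambda_2-\lambda_r\le1$;*
2. *$\lambda_1-\lambda_{r-1}\le1$.*

Case (2) includes all partitions $(c^i,(c-1)^j)$ with $i+j=r-1$.

**Remark 1.4.** Case (1) with $\lambda_r=0$ is the hook theorem of [McN26a], which is an input to our proof. For $\lambda_r>0$, nonnegativity in case (1) also follows from the closure of positive traces under products in that paper, but that argument does not give unimodality. The further content of Theorem 1.3 is this unimodality and case (2).

For arbitrary permutations we obtain a weaker conclusion.

**Corollary 1.5.** *Assume that $w$ is a concatenation of $r\ge2$ decreasing runs of lengths $\mu_1,\dots,\mu_r$, and that $\lambda$ is as in Theorem 1.3. Then $[\mu]!\,\phi^\lambda(C_w)\in\mathbb N[v^{\pm1}]$. In particular, $\phi^\lambda(C_w)|_{v=1}\ge0$.*

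Finally, partitions close to rectangles already contain the whole problem at $q=1$.

**Theorem 1.6.** *Fix any real number $\eta>0$. The following statements are equivalent.*

1. *We have $\phi^\lambda(C_w)|_{v=1}\ge0$ for all $n$, $\lambda$ and $w$.*
2. *For every $r$, this inequality holds whenever $w$ is $\mu$-parabolic with $\mu\in\mathbb N^r$, the partition $\lambda$ has exactly $r$ nonzero parts, and $\lambda_1\le(1+\eta)\lambda_r$.*
3. *For every $r$, the traces $\Phi^\nu$ on $\dot{\mathbf U}(\mathfrak{sl}_r)$ associated with Weyl orbit sums (Definition 3.1) are nonnegative at $v=1$ on the canonical basis.*

### 1.3. Strategy

We use the following observation:

*A monomial symmetric polynomial in $r$ variables is a Weyl orbit sum, which depends on $\lambda$ only as a weight of $\mathfrak{sl}_r$.*

We lift $C_w$ to a canonical basis element of $\dot{\mathbf U}(\mathfrak{sl}_r)$, possibly apply the Chevalley involution, and project to a $q$-Schur algebra of another degree. The comparison of different degrees is due to Lusztig [Lus00], and its compatibility with canonical bases is due to Schiffmann and Vasserot [SV00]. Theorem 1.2 is a direct consequence of this theory.

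Division by quantum factorials need not preserve positivity or unimodality. To prove Theorem 1.3, we show that the denominator arising from (1.1) cancels, apart from one case that we compute directly.

### 1.4. Contents

Section 2 contains the results that we use. In Section 3, we introduce the orbit traces and prove Theorems 1.2 and 1.6. Theorem 1.3 and Corollary 1.5 are proved in Section 4.

### 1.5. Convention

Algebras and modules are defined over $\mathbb Q(v)$. We write $[m]=(v^m-v^{-m})/(v-v^{-1})$ and denote the dominance order by $\trianglelefteq$. For $n=0$, we put $\phi^\emptyset(1)=1$.

Let $\mathbb L$ denote the $\mathbb N$-span of the $[m]$, $m\ge1$. Its elements are the characters of finite-dimensional $\mathfrak{sl}_2$-modules. So $\mathbb L$ is closed under products and contains the quantum binomial coefficients. Since $v^{\ell(w)}\phi^\lambda(C_w)\in\mathbb Z[q]$, Conjecture 1.1 is equivalent to $\phi^\lambda(C_w)\in\mathbb L$.

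## 2. Preliminaries

### 2.1. Monomial characters

We use the relation $(T_s+1)(T_s-q)=0$. Let $S^\kappa$ be the simple left $H_n$-module indexed by $\kappa\vdash n$. Its character $\chi^\kappa$ is normalized by $\chi^{(n)}(T_s)=q$. Write
$$
m_\lambda=\sum_{\kappa\trianglelefteq\lambda}L_{\lambda\kappa}s_\kappa,
\qquad
\phi^\lambda=\sum_{\kappa\trianglelefteq\lambda}L_{\lambda\kappa}\chi^\kappa.
$$

Let $C_\mu$ be the Kazhdan–Lusztig element of the longest element of $S_\mu$. Then $e_\mu=C_\mu/[\mu]!$ is an idempotent, and $\dim e_\mu S^\kappa$ is the Kostka number $K_{\kappa\mu}$. The $C_w$ with $w$ $\mu$-parabolic form a basis of $e_\mu H_ne_\mu$.

**Lemma 2.1.** *If $w$ is $\mu$-parabolic and $\phi^\lambda(C_w)\neq0$, then the decreasing rearrangement $\mu^+$ of $\mu$ satisfies $\mu^+\trianglelefteq\lambda$. In particular, $\lambda$ has at most $r$ parts.*

*Proof.* Some $\kappa\trianglelefteq\lambda$ satisfies $\chi^\kappa(C_w)\neq0$. Then $e_\mu S^\kappa\neq0$, which implies $\mu^+\trianglelefteq\kappa$. ∎

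**Theorem 2.2** ([McN26a, Theorem 1.2]). *For every hook $\lambda=(a,1^{n-a})$ and every $w\in S_n$, we have $\phi^\lambda(C_w)\in\mathbb L$.*

### 2.2. $q$-Schur algebras

Define
$$
\mathbf S(r,n)=\operatorname{End}_{H_n}\Big(\bigoplus_{\mu\in\mathbb N^r,\ |\mu|=n}e_\mu H_n\Big),
$$
and let $1_\mu$ be the projection onto $e_\mu H_n$. This algebra is semisimple. Its simple modules are $W^\kappa=\bigoplus_\mu e_\mu S^\kappa$, where $\kappa$ has at most $r$ parts.

The algebra has a canonical basis [BLM90, Du92]. The basis elements in $1_\mu\mathbf S(r,n)1_\mu$ are the maps
$$
\theta_{\mu,w}:C_\mu h\longmapsto C_wh,
$$
where $w$ is $\mu$-parabolic. Thus $\theta_{\mu,w}$ is left multiplication by $C_w/[\mu]!$ on $e_\mu H_n$, and
$$
\operatorname{Tr}(\theta_{\mu,w}\mid W^\kappa)=\frac{\chi^\kappa(C_w)}{[\mu]!}. \tag{2.1}
$$

### 2.3. Modified quantum groups

Let $X=\mathbb Z^r/\mathbb Z(1,\dots,1)$, and denote the class of $\mu$ by $\overline\mu$. Let $\dot{\mathbf U}=\dot{\mathbf U}(\mathfrak{sl}_r)$ be the modified quantum group, with idempotents $1_\zeta$ for $\zeta\in X$. Denote its canonical basis by $\dot{\mathbf B}$ and its simple module of dominant highest weight $\nu$ by $V(\nu)$.

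By [BLM90], there is a surjective homomorphism $\pi_n:\dot{\mathbf U}\to\mathbf S(r,n)$. It sends $1_\zeta$ to $1_\mu$ if $\zeta=\overline\mu$ for some $\mu\in\mathbb N^r$ with $|\mu|=n$, and to zero otherwise. The pullback of $W^\kappa$ is $V(\overline\kappa)$.

**Theorem 2.3** ([SV00]). *The map $\pi_n$ sends each element of $\dot{\mathbf B}$ to a canonical basis element of $\mathbf S(r,n)$ or to zero.*

By surjectivity, every canonical basis element of $\mathbf S(r,n)$ lifts to $\dot{\mathbf B}$.

The Chevalley involution $\omega$ exchanges $E_i$ and $F_i$ and sends $1_\zeta$ to $1_{-\zeta}$. Twisting $V(\nu)$ by $\omega$ gives $V(\nu^*)$, where $\nu^*=-w_0\nu$. We recall the following standard fact.

**Lemma 2.4.** *We have $\omega(\dot{\mathbf B})=\dot{\mathbf B}$.*

*Proof.* By [Lus93, 26.3.2], $\omega$ preserves $\pm\dot{\mathbf B}$. By [Lus93, 25.2], the element $b\diamondsuit_\zeta b'$ is congruent to both $b^+b'^-1_\zeta$ and $b'^-b^+1_\zeta$ modulo terms of lower filtration degree. Since $\omega$ preserves the filtration, $\omega(b\diamondsuit_\zeta b')$ and $b'\diamondsuit_{-\zeta}b$ have the same leading term. So they are equal. ∎

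## 3. Orbit traces

### 3.1. Comparison with monomial characters

**Definition 3.1.** For a dominant weight $\nu\in X$, expand its orbit sum as
$$
\sum_{\alpha\in S_r\nu}e^\alpha=\sum_\xi a_{\nu\xi}\operatorname{ch}V(\xi).
$$
We define the *orbit trace* on $\dot{\mathbf U}$ by
$$
\Phi^\nu(u)=\sum_\xi a_{\nu\xi}\operatorname{Tr}(u\mid V(\xi)).
$$

It vanishes on $1_\zeta\dot{\mathbf U}1_{\zeta'}$ when $\zeta\neq\zeta'$. Applying $e^\alpha\mapsto e^{-\alpha}$ to the expansion gives $a_{\nu^*\xi^*}=a_{\nu\xi}$. Therefore,
$$
\Phi^{\nu^*}(\omega u)=\Phi^\nu(u). \tag{3.1}
$$

**Proposition 3.2.** *Take $b\in\dot{\mathbf B}\cap1_\zeta\dot{\mathbf U}1_\zeta$ and $\lambda\vdash n$ with at most $r$ parts. Then*
$$
\Phi^{\overline\lambda}(b)=
\begin{cases}
\phi^\lambda(C_w)/[\mu]! & \text{if }\pi_n(b)=\theta_{\mu,w},\\
0 & \text{if }\pi_n(b)=0.
\end{cases}
$$

*Proof.* Specialize $m_\lambda=\sum_\kappa L_{\lambda\kappa}s_\kappa$ to $r$ variables with product one. Distinct vectors in $\mathbb Z^r$ with sum $n$ have distinct classes in $X$. So $m_\lambda$ becomes the orbit sum of $\overline\lambda$. The function $s_\kappa$ becomes $\operatorname{ch}V(\overline\kappa)$ if $\kappa$ has at most $r$ parts, and zero otherwise. We obtain
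$$
\Phi^{\overline\lambda}(b)=\sum_{\kappa\vdash n,\ \ell(\kappa)\le r}L_{\lambda\kappa}\operatorname{Tr}(\pi_n(b)\mid W^\kappa).
$$
The second case follows. In the first case, $\chi^\kappa(C_w)=0$ for $\ell(\kappa)>r$, because $e_\mu S^\kappa=0$. The claim then follows from (2.1). ∎

### 3.2. Stability and duality

*Proof of Theorem 1.2.* Choose $b\in\dot{\mathbf B}$ with $\pi_n(b)=\theta_{\mu,w}$. Put $\widetilde b=b$ if $\varepsilon=1$, and $\widetilde b=\omega b$ if $\varepsilon=-1$. By Lemma 2.4, $\widetilde b$ is a canonical basis element of $1_{\varepsilon\overline\mu}\dot{\mathbf U}1_{\varepsilon\overline\mu}$.

Put $\widetilde n=|\widetilde\lambda|=rc+\varepsilon n$, and let $\nu\in X$ be the class of $\widetilde\lambda$. We have $\nu=\overline\lambda$ if $\varepsilon=1$, and $\nu=\overline\lambda^{\,*}$ otherwise. By (3.1) and Proposition 3.2,
$$
\Phi^\nu(\widetilde b)=\Phi^{\overline\lambda}(b)=\frac{\phi^\lambda(C_w)}{[\mu]!}\neq0.
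$$

Applying Proposition 3.2 in degree $\widetilde n$, we get $\pi_{\widetilde n}(\widetilde b)\neq0$. By Theorem 2.3, this element equals some $\theta_{\rho,\widetilde w}$. Here $\rho\in\mathbb N^r$ has sum $\widetilde n$ and class $\varepsilon\overline\mu$, so $\rho=\widetilde\mu$.

Proposition 3.2 now gives (1.1). The element $\pi_{\widetilde n}(\widetilde b)$ does not depend on $\lambda$, which proves the last claim. ∎

*Proof of Theorem 1.6.* Statement (1) clearly implies (2).

Assume (2), and take $b\in\dot{\mathbf B}$ and $\nu$ with $\Phi^\nu(b)\neq0$. Adding enough columns of height $r$, we can choose a partition $\lambda$ with $\overline\lambda=\nu$, $\lambda_r>0$ and $\lambda_1\le(1+\eta)\lambda_r$. By Theorem 2.3 and Proposition 3.2, we have $\Phi^\nu(b)=\phi^\lambda(C_w)/[\mu]!$ for some $\mu\in\mathbb N^r$ and some $\mu$-parabolic $w$. This proves (3).

Assume (3). Take $r=n$ and $\mu=(1^n)$. Then $\phi^\lambda(C_w)=\Phi^{\overline\lambda}(b)$ for a lift $b\in\dot{\mathbf B}$ of $\theta_{\mu,w}$. This proves (1). ∎

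## 4. Applications: new cases of Haiman's conjecture

### 4.1. Cancellation of quantum factorials

**Lemma 4.1.** *Assume $r\ge3$, $a\ge2$ and $0\le j\le r-2$. Let $m=(m_1,\dots,m_r)$ be a partition of $a+j$ with $m\trianglelefteq(a,1^j)$. Then one of the following holds:*

1. *$m_i+m_{r+1-i}\le a$ for all $i$;*
2. *$r=3$, $j=1$, $a=2p-1$ and $m=(p,p,0)$ for some $p\ge2$.*

*Proof.* We have $m_1\le a$, $m_1+m_2+m_3\le a+2$ and $|m|\le a+r-2$.

Suppose $m_1+m_r\ge a+1$. Then $m_r\ge1$, and hence $|m|\ge(a+1)+(r-2)$, which is impossible. So the inequality in (1) holds for $i=1$ and $i=r$.

Assume $r\ge4$. For $2\le i\le r-1$, we have $m_i+m_{r+1-i}\le m_2+m_3$. If $m_2+m_3\ge a+1\ge3$, then $m_1\ge m_2\ge2$. This gives $m_1+m_2+m_3\ge a+3$, which is impossible. So (1) holds.

Finally, assume $r=3$ and that (1) fails. Then $2m_2\ge a+1\ge|m|$, which forces (2). ∎

We treat the exceptional case by a rank one computation.

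**Lemma 4.2.** *Let $p\ge2$, and let $y\in S_{2p}$ be $(p,p)$-parabolic. Then*
$$
[p]!\cdot\frac{\phi^{(2p-1,1)}(C_y)}{[p]!^2}\in\mathbb L.
$$

*Proof.* Apply Proposition 3.2 with $r=2$, and put $d=p-1$. The canonical basis elements of $1_0\dot{\mathbf U}(\mathfrak{sl}_2)1_0$ are $b_k=F^{(k)}E^{(k)}1_0$ for $k\ge0$, see [Lus93, 25.3]. So the displayed quotient equals $\Phi^{2d}(b_k)$ for some $k$.

The element $b_k$ acts on the zero weight space of $V(2d)$ by
$$
t_d=\frac{[d+k]!}{[k]!^2[d-k]!}
$$
if $k\le d$, and by $t_d=0$ otherwise. The orbit sum of $2d$ is $\operatorname{ch}V(2d)-\operatorname{ch}V(2d-2)$. Thus $\Phi^{2d}(b_k)=t_d-t_{d-1}$, which vanishes when $k=0$ or $k>d$.

For $1\le k\le d$, use the identity $[d+k]-[d-k]=[k][2d]/[d]$. It gives
$$
[k]\,\Phi^{2d}(b_k)=[2d]
\begin{bmatrix}d+k-1\\k-1\end{bmatrix}
\begin{bmatrix}d-1\\k-1\end{bmatrix}\in\mathbb L.
$$
Since $[p]!/[k]$ is a product of quantum integers, the claim follows. ∎

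### 4.2. Positivity and unimodality

*Proof of Theorem 1.3.* We can assume $\phi^\lambda(C_w)\neq0$.

(1) Apply Theorem 1.2 with $\varepsilon=1$ and $c=-\lambda_r$. Then $\widetilde\lambda$ is a hook or is empty, and
$$
\phi^\lambda(C_w)=\phi^{\widetilde\lambda}(C_{\widetilde w})\prod_{i=1}^r\frac{[\mu_i]!}{[\mu_i-\lambda_r]!}.
$$
The first factor belongs to $\mathbb L$ by Theorem 2.2. The others are products of quantum integers. The claim follows.

(2) By (1), we can assume $\lambda_2-\lambda_r\ge2$, so that $r\ge3$. Apply Theorem 1.2 with $\varepsilon=-1$ and $c=\lambda_1$. We get
$$
\widetilde\lambda=(a,1^j),\qquad 2\le a=\lambda_1-\lambda_r\le c,\qquad j\le r-2.
$$
Let $m$ be the decreasing rearrangement of $\widetilde\mu$. Since $\phi^{\widetilde\lambda}(C_{\widetilde w})\neq0$, Lemma 2.1 gives $m\trianglelefteq(a,1^j)$. Rewrite (1.1) as
$$
\phi^\lambda(C_w)=\phi^{(a,1^j)}(C_{\widetilde w})\prod_{i=1}^r\frac{[c-m_{r+1-i}]!}{[m_i]!}. \tag{4.1}
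$$

In case (1) of Lemma 4.1, we have $c-m_{r+1-i}\ge m_i$ for every $i$. So each quotient in (4.1) is a product of quantum integers, and Theorem 2.2 implies the claim.

In case (2) of Lemma 4.1, the Young subgroup $S_{\widetilde\mu}$ is $S_p\times S_p$. Equation (4.1) becomes
$$
\phi^\lambda(C_w)=[c-p]!^2\cdot\frac{[c]!}{[p]!}\cdot
\left([p]!\,\frac{\phi^{(2p-1,1)}(C_{\widetilde w})}{[p]!^2}\right).
$$
Since $c\ge2p-1\ge p$, the claim follows from Lemma 4.2. ∎

*Proof of Corollary 1.5.* Every simple reflection of $S_\mu$ is a right descent of $w$. So $C_wC_\mu=[\mu]!\,C_w$, and $C_\mu C_w\in e_\mu H_ne_\mu$.

The structure constants of the Kazhdan–Lusztig basis belong to $\mathbb N[v^{\pm1}]$ [Spr82]. Therefore $C_\mu C_w=\sum_yh_yC_y$, where each $y$ is $\mu$-parabolic and $h_y\in\mathbb N[v^{\pm1}]$. Since $\phi^\lambda$ is a trace,
$$
[\mu]!\,\phi^\lambda(C_w)=\phi^\lambda(C_\mu C_w)=\sum_yh_y\,\phi^\lambda(C_y).
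$$
The claim follows from Theorem 1.3. ∎

**Example 4.3.** Take $w=3412$ and $\mu=(1^4)$. By the example in [McN26a, Section 1], we have $\phi^{(3,1)}(C_w)=[2]^2$. For every $c\ge3$, Theorem 1.2 with $\varepsilon=-1$ provides $\widetilde w\in S_{4c-4}$ such that
$$
\phi^{(c,c,c-1,c-3)}(C_{\widetilde w})=[c-1]!^4\,[2]^2.
$$
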